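\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{tikz}

\title{The Farthest Point Map on the Regular Dodecahedron, by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{$\spadesuit$\par\medskip}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\dg{^{\circ}}
\def\dist{\operatorname{dist}}

\begin{document}
\maketitle

\begin{abstract}
R. E. Schwartz determined the farthest point map on the surface of the
regular dodecahedron. Composed with the antipodal map, it is pieced
together from rhombus maps, and its $\omega$-limit set is the
$1$-skeleton of a tiling by $180$ quadrilaterals. His proof uses
computer searches and several hundred machine-checked polynomial
inequalities. We give a short proof that needs no computer. It is based
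on the planes of symmetry of the dodecahedron and on its hexagonal
closed geodesics.
\end{abstract}

\section{Introduction}

For a point $p$ of a compact metric space $(X,d)$, write ${\cal F}_p$
for the set of points at maximal distance from $p$. The assignment
$p \mapsto {\cal F}_p$ is the {\it farthest point map\/}. On the surface
of a convex polyhedron, $d$ will always be the intrinsic path metric.

Rouyer [{\bf R1}] computed this map for the regular tetrahedron, and
Schwartz did so for the regular octahedron [{\bf S1}] and the regular
dodecahedron [{\bf S2}]. General results are due to Zamfirescu [{\bf Z}]
for convex surfaces, to Rouyer [{\bf R2}] for convex polyhedra, and to
Wang [{\bf W}] for centrally symmetric ones. The two theorems below, and
the vocabulary in which they are stated, come from [{\bf S2}]. Our
contribution is the proof. As far as we know, the computer-assisted
argument in [{\bf S2}] is the only earlier one.

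From now on $X$ is the surface of the regular dodecahedron and $A$ is
its antipodal map. Put
$${\cal G}_p=A({\cal F}_p)={\cal F}_{A(p)},$$
and write $G(p)=q$ if ${\cal G}_p=\{q\}$. By symmetry we may confine $p$
to one face $\Pi$, which we place in $\C$ with its vertices at the fifth
roots of unity. Let $u_\theta$ be the unit vector at an angle of
$\theta$ degrees, let $\phi=(1+\sqrt5)/2$, and set
$$v_1=\cos 72\dg, \qquad v_2=\phi^{-2}u_{36}, \qquad v_3=(\phi/2)u_{36}.$$
Let $\Sigma_0$ be the kite with vertices $0,v_1,v_2,u_{72}v_1$, and let
$\Sigma_1$ be the quadrilateral with vertices $v_1,1,v_3,v_2$. Their
images under the symmetries of $\Pi$ are the $15$ {\it states\/}, and
they tile $\Pi$. Each state has an acute vertex, an obtuse vertex, and
two opposite right-angled vertices. Let $\cal E$ be the union of the
sides of the states, and let $L_\omega(G)$ be the set of accumulation
points of well-defined $G$-orbits. The main theorem has the following
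consequence.

\begin{theorem}
\label{omega}
A point $p\in\Pi$ satisfies $G(p)=p$ if and only if $p \in {\cal E}$.
Moreover $L_\omega(G)\cap\Pi={\cal E}$.
\end{theorem}

To state the main theorem we need the rhombus maps. For
$\theta\in\{36,108,180,252,324\}$ put
$$\eta_\theta(z)=\langle z,u_\theta\rangle-1/4, \qquad
E_\theta=\{\eta_\theta=0\}.$$
These five lines join the midpoints of non-adjacent edges of $\Pi$. We
call them {\it equators\/}. Let $h=3\phi\sin 72\dg$. Take an ordered
pair of equators, crossing at a point $c$ at an angle $\alpha$, with
unit normals $u,u'$. Put $L=h/(2\sin\alpha)$. The points $c+au+bu'$ with
$|a|,|b|\le L$ form a Penrose rhombus $R$, of side $3\phi$ or $3\phi^2$.
Its two {\it rhombus maps\/} are
\begin{equation}
\label{rhombus}
f^\pm(a,b)=\Big(a\pm\frac{b^2-a^2}{L\pm a},\ b\Big).
\end{equation}
They are mutually inverse on $R^*=\{|a|<|b|<L\}$. The map $f^\pm$ fixes
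the diagonals of $R$ and attracts $R^*$ to the half-diagonals
$a=\pm|b|$. In the coordinates $(x,y)=(b/L,a/L)$, the map $f^+$ is the
model map $(x,y)\mapsto(x,(x^2+y)/(1+y))$ of [{\bf S2}]. The $40$ maps
obtained in this way are the ${\cal R}$-{\it maps\/}.

A state $\Sigma$ is {\it adapted\/} to an ${\cal R}$-map if its interior
lies in $R^*$ and two consecutive sides lie in the diagonals of $R$. The
map {\it selects\/} the one of these sides that is attracting. Each side
of $\Sigma$ is selected by exactly one adapted map. All four maps move
points perpendicularly to the diagonal joining the right-angled vertices
of $\Sigma$. We call the chords of $\Sigma$ in this perpendicular
direction {\it leaves\/}.

A {\it city\/} is a closed disk bounded by three or four {\it edges\/},
each a segment or an arc of a cubic. We say that $\Sigma$ is divided
into four cities in the {\it standard pattern\/} (Figure 1.1) if the
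following hold.
\begin{enumerate}
\item The division is made by three arcs. The first, $\beta$, joins the
right-angled vertices and meets each leaf exactly once. The other two
run from the acute and obtuse vertices to $\beta$. Thus each city has
one side of $\Sigma$ as its {\it external\/} edge.
\item In $\Sigma_0$ the last two arcs are segments of the axis of
symmetry, and they end at the same point.
\item In $\Sigma_1$ they end at different points. The cities on the
sides $[v_1,v_2]$ and $[1,v_3]$ are disjoint, and the other two cities
share the middle part of $\beta$.
\item Apart from the two segments in item 2, every internal edge is an
arc of an irreducible cubic.
\end{enumerate}
The map {\it associated\/} to a city is the adapted map that selects its
external edge.

\begin{center}
\begin{tikzpicture}[scale=8]
\draw[thick] (0,0)--(.182,.25)--(.363,0)--(.182,-.132)--cycle;
\draw (0,0)--(.363,0);
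\draw (.182,.25)--(.182,-.132);
\node[above] at (.182,.25) {$0$};
\node[below] at (.182,-.132) {$v_2$};
\node[left] at (0,0) {$v_1$};
\node at (.125,.07) {\scriptsize $C_1^+$};
\node at (.24,.07) {\scriptsize $C_2^+$};
\node at (.135,-.04) {\scriptsize $C_1^-$};
\node at (.235,-.04) {\scriptsize $C_2^-$};
\begin{scope}[shift={(.6,0)}]
\draw[thick] (0,0)--(.406,.559)--(.588,0)--(.182,-.132)--cycle;
\draw (0,0)--(.588,0);
\draw (.406,.559)--(.32,0);
\draw (.182,-.132)--(.22,0);
\node[above] at (.406,.559) {$1$};
\node[below] at (.182,-.132) {$v_2$};
\node[left] at (0,0) {$v_1$};
\node[right] at (.588,0) {$v_3$};
\node at (.23,.14) {\scriptsize $C_1^+$};
\node at (.44,.14) {\scriptsize $C_2^+$};
\node at (.145,-.04) {\scriptsize $C_1^-$};
\node at (.29,-.04) {\scriptsize $C_2^-$};
\end{scope}
\end{tikzpicture}

{\bf Figure 1.1:} The standard pattern in $\Sigma_0$ and $\Sigma_1$
(schematic, with vertical leaves).
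\end{center}

\begin{theorem}
\label{main}
Every state $\Sigma$ is divided into four cities in the standard
pattern, in such a way that for each $p\in\Sigma$ the set ${\cal G}_p$
consists of the images of $p$ under the maps associated to the cities
containing $p$. These images lie in $\Sigma$.
\end{theorem}

The proof will show that the two associated maps agree along each of
the arcs from the acute and obtuse vertices. So ${\cal G}_p$ is a single
point unless $p$ lies in the relative interior of $\beta$, where it is a
pair of points.

\medskip\noindent{\bf Proof of Theorem \ref{omega}:}
A point of $\partial\Sigma$ is fixed by the maps of the cities that
contain it, and no interior point is fixed by an adapted map. This gives
the first statement. An interior point not on $\beta$ is moved along its
leaf, away from $\beta$. Its orbit is therefore monotone, and converges
to a fixed point of one of the four maps. Such a point lies in
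$\partial\Sigma$. \endproof

We keep the framework of [{\bf S1}] and [{\bf S2}]: develop $A(p)$ into
the plane in several ways, and let the circumcenters of the images
compete. The orientation-reversing isometries that produce these images
also appear in [{\bf W}]. Three things make the proof short.

First, we reflect paths in the planes of symmetry. This is the classical
folding argument from the theory of reflection groups. It confines
${\cal G}_p$ to a small triangle containing $p$, and it replaces the
computer search for shortest paths by a rule about adjacent faces.
Second, we treat the isometries as glide reflections. The ones that
matter glide along the equators, and two estimates dispose of the
others. Third, we use the midpoint of $p$ and $G(p)$ as the variable.
The pattern of the cities then follows from monotonicity. We use no
lemma from the earlier papers, and the only numerical work is the
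comparison of explicit constants to a few decimal places.

In \S2 we set up the mirrors, the glides and the coordinates. In \S3 we
prove Theorem \ref{main} modulo two lemmas, which we prove in \S4 and
\S5. In \S6 we give the equations of the cubics and show that they are
irreducible.

\section{Preliminaries}

We use the following constants. Note that $S=\phi s$ and $h=3(s+S)$.
$$s=\sin36\dg=0.5877\ldots,\qquad S=\sin72\dg=0.9510\ldots,$$
$$W=\sqrt5/4=0.5590\ldots,\qquad h=4.6165\ldots$$

\subsection{A Reflection Argument}

A shortest path on $X$ has no vertex in its interior, and it develops to
a straight segment. Hence two shortest paths of equal length with a
common initial arc coincide.

A {\it mirror\/} is a plane of symmetry of $X$. Each edge lies in a
mirror, which exchanges the two faces at that edge. The mirrors cut $X$
into $120$ triangles. One of them is the triangle $T$ with vertices
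$0,1,v_3$. It has diameter $1$, and it is the union of $\Sigma_1$ and
half of $\Sigma_0$. Its {\it walls\/} are the three mirrors that bound
it.

\begin{lemma}[Selection]
Let $p\in T$, and let $\Gamma_p$ be the group generated by the
reflections in those walls of $T$ that contain $p$. Then
${\cal G}_p=\Gamma_p({\cal G}_p\cap T)$.
\end{lemma}

\startproof
Let $M$ be a mirror not containing $p$, with reflection $I$. Suppose $q$
lies strictly on the same side of $M$ as $A(p)$. A shortest path from
$A(p)$ to $I(q)$ meets $M$. Reflecting the part after the first meeting
gives a path of equal length from $A(p)$ to $q$. The two paths have a
common initial arc and different ends, so the new one is not shortest.
Hence $d(A(p),q)<d(A(p),I(q))$, and $q\notin{\cal G}_p$. Thus
${\cal G}_p$ lies on the closed side of $M$ that contains $p$.

The group $\Gamma_p$ preserves ${\cal G}_p$. In any $\Gamma_p$-orbit in
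${\cal G}_p$, take a point nearest in $\R^3$ to a fixed interior point
of $T$. It lies on the $T$-side of each wall containing $p$. By the
first paragraph it lies on the $T$-side of the other walls too, so it
lies in $T$.
\endproof

\subsection{The Developing Map}

Let $U_\theta$ be the face across the edge of $\Pi$ whose midpoint has
direction $u_\theta$, and let $V_{\theta+180}=A(U_\theta)$. The
neighbors of $U_\theta$ are $\Pi$, $U_{\theta\pm72}$ and
$V_{\theta\pm36}$.

A {\it chain\/} is a sequence of successively adjacent faces from $\Pi$
to $A(\Pi)$. Roll a chain out into the plane, keeping $\Pi$ fixed. For
$p\in\Pi$, the point $A(p)$ lands at $g(p)$, where $g$ is an
orientation-reversing isometry. We call $g$ the {\it glide\/} of the
chain. Applying $A$ to the chain and reversing its order replaces $g$ by
$g^{-1}$.

The glide $g$ is the reflection in an axis $\Lambda$, followed by a
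translation $Hw$ along $\Lambda$, where $|w|=1$ and $H \ge 0$. Therefore
\begin{equation}
\label{glide}
|q-g(p)|^2=4\dist(m,\Lambda)^2+\big(H-\langle q-p,w\rangle\big)^2,
\qquad m=\frac{p+q}2.
\end{equation}
If $p,q$ are interior to $\Pi$, a shortest path from $q$ to $A(p)$
crosses edges transversally. So it determines a chain, and its length is
$|q-g(p)|$ for the glide $g$ of that chain.

\subsection{The Equators}
\label{equators}

Fix $\theta$. Here and in \S\ref{chains} we use the complex coordinate
$z$ with real part $\langle\,\cdot\,,u_{\theta+90}\rangle$ and imaginary
part $\eta_\theta$. The edge $\Pi\cap U_{\theta+72}$ has endpoints
$$z_+=s+iW,\qquad z_-=S-iW,$$
and $\Pi\cap\{|\eta_\theta|\le W\}$ is the trapezoid with vertices
$z_\pm$ and $-\overline{z_\pm}$. Consider the chain
\begin{equation}
\label{basic}
\Pi,\ U_{\theta+72},\ V_{\theta+108},\ A(\Pi).
\end{equation}
When it is rolled out, each pentagon is obtained from the previous one
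by the half-turn about the midpoint of their common edge. These
midpoints are $h/6$, $h/2$ and $5h/6$. The four copies of the trapezoid
fit together into a convex piece of the strip $|\eta_\theta|\le W$.
Since $A$ takes the edge $\Pi\cap U_{\theta-72}$ to the edge
$A(\Pi)\cap V_{\theta+108}$, the glide is
$$g_\theta(z)=\overline z+h.$$
(On $X$, the equator continues to a closed geodesic, the familiar
hexagonal cross-section.) The mirror image of the chain has glide
$g_\theta^{-1}$. We call these ten chains {\it basic\/}.

The values of $\eta_\theta$ at the vertices of $T$ are as follows.
\begin{equation}
\label{table}
\begin{array}{c|ccccc}
 &\eta_{36}&\eta_{324}&\eta_{108}&\eta_{252}&\eta_{180}\\ \hline
0&-1/4&-1/4&-1/4&-1/4&-1/4\\
1&W&W&-W&-W&-5/4\\
v_3&W&0&0&-S^2&-S^2
\end{array}
\end{equation}
So $T$ lies in the first three strips. Segments in these strips give
paths on $X$, and therefore
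\begin{equation}
\label{upper}
d(q,A(p))\le|q-g_\theta^{\pm1}(p)|
\qquad\mbox{for } p,q\in T,\quad \theta=36,\ 324,\ 108.
\end{equation}

\subsection{Coordinates on a State}

Let $\Sigma$ be $\Sigma_0$ or $\Sigma_1$. Define affine functions
$y,y_1,y_2$ by the following table, in which $\theta_i$ is the angle
between the gradients of $y$ and $y_i$.
$$
\begin{array}{c|ccc|cc|c}
 &y&y_1&y_2&\theta_1&\theta_2&\ell\\ \hline
\Sigma_0&-\eta_{36}&-\eta_{324}&-\eta_{108}&72\dg&72\dg&S-s\\
\Sigma_1&\eta_{324}&\eta_{36}&-\eta_{108}&72\dg&36\dg&s
\end{array}
$$
Evaluating at the vertices shows that
$$\Sigma=\{|y|\le y_1\}\cap\{|y|\le y_2\},
\qquad\mbox{and}\qquad y_1,y_2\le W \mbox{ on }\Sigma.$$
Write $E=\{y=0\}$ and $E_i=\{y_i=0\}$. The right-angled vertices are
$c_i=E\cap E_i$, and they are a distance $\ell$ apart. Let $x$ be the
coordinate along $E$ with $x(c_1)=0$ and $x(c_2)=\ell$. We draw $x$ to
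the right and $y$ upward, so the acute vertex is on top and the leaves
are vertical. The set $\Sigma\cap T$ is a union of leaves. Put
$$u=\nabla y,\qquad s_i=\sin\theta_i,\qquad \xi_1=x,\qquad \xi_2=\ell-x.$$
Then $y_i=s_i\xi_i+y\cos\theta_i$.

The rhombus of the pair $(E,E_i)$ has $L_i=h/(2s_i)$. Its coordinates
are given by $z=c_i+a_iu+b_i\nabla y_i$, and they satisfy
\begin{equation}
\label{ab}
\xi_i=s_ib_i,\qquad y-y_i\cos\theta_i=s_i^2a_i,\qquad
y_i^2-y^2=s_i^2(b_i^2-a_i^2).
\end{equation}
On $\Sigma$ we have $|a_i|\le b_i<L_i$. So the two maps $f_i^\pm$ of
this rhombus are adapted to $\Sigma$, and $f_i^\pm$ selects the side
$y=\pm y_i$. There are no other adapted maps, because the center of an
adapted rhombus must be $c_1$ or $c_2$.

\section{The Proof in Broad Strokes}

\subsection{The Two Candidates}

Define $\tau_i:\Sigma\to[0,\infty)$ by
\begin{equation}
\label{tau}
4y_i^2+h_i^2=4y^2+h^2,\qquad h_i=h-s_i\tau_i>0,
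\end{equation}
and let $\tau=\min(\tau_1,\tau_2)$. The function $\tau$ is zero on
$\partial\Sigma$ and positive inside. Since $0\le y_i^2-y^2\le W^2$, we
have $4.47<h_i\le h$. Differentiating (\ref{tau}) in the coordinates
$(\xi_i,y)$ gives
\begin{equation}
\label{partials}
\frac{\partial\tau_i}{\partial\xi_i}=\frac{4y_i}{h_i},\qquad
\frac{\partial\tau_i}{\partial y}=\frac{4(y_i\cos\theta_i-y)}{s_ih_i}.
\end{equation}
Hence
\begin{equation}
\label{lip}
\Big|\frac{\partial\tau_i}{\partial y}\Big|\le\frac{4W\cot18\dg}{4.47}<2.
\end{equation}
It follows that the maps
$$\pi^\pm(m)=m\pm\tau(m)u/2$$
are homeomorphisms of $\Sigma$. They fix $\partial\Sigma$ and are
increasing on each leaf. Given $p\in\Sigma$, define $m^\pm$, $q^\pm$ and
$r_\pm>0$ by
$$\pi^\mp(m^\pm)=p,\qquad q^\pm=\pi^\pm(m^\pm),\qquad
r_\pm^2=h^2+4y(m^\pm)^2.$$
Thus $q^\pm=p\pm\tau(m^\pm)u$ lies on the leaf through $p$, and $m^\pm$
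is the midpoint of $p$ and $q^\pm$. The points $q^+$ and $q^-$ are our
candidates for $G(p)$.

\begin{lemma}
\label{ismap}
If $\tau(m^\pm)=\tau_i(m^\pm)$, then $q^\pm=f_i^\pm(p)$.
\end{lemma}

\startproof
Let $t=\tau(m^\pm)$. In terms of the coordinates of $p$, Equation
(\ref{tau}) at $m^\pm$ reads
$$(2y_i\pm t\cos\theta_i)^2+(h-s_it)^2=(2y\pm t)^2+h^2.$$
The terms in $t^2$ cancel, and (\ref{ab}) turns the rest into
$b_i^2-a_i^2=t(L_i\pm a_i)$. This is (\ref{rhombus}).
\endproof

\subsection{Setting up the Vertex Competition}

\begin{lemma}[Vertex]
Let $p\in\Sigma\cap T$. For each $z\in T$ there is a sign such that
$$d(z,A(p))^2\le r_\pm^2-|z-q^\pm|^2.$$
\end{lemma}

\startproof
Let $p',p''$ be the images of $p$ under the two basic glides along $E$,
and let $w,-w$ be their directions. For each sign, choose $i$ with
$\tau(m^\pm)=\tau_i(m^\pm)$. Let $p^\pm$ be the image of $p$ under the
basic glide along $E_i$ whose direction $w^\pm$ satisfies
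$\langle w^\pm,u\rangle=\pm s_i$. By (\ref{glide}) and (\ref{tau}), the
points $p',p'',p^\pm$ lie on the circle with center $q^\pm$ and radius
$r_\pm$.

The vector from $z$ to any of our four points has component at least
$h-1$ in the direction of the corresponding glide, and at most $2W$
across it. Since $2W/(h-1)<0.31<\tan18\dg$, it deviates from that
direction by less than $18\dg$. The directions $w,w^+,-w,w^-$ are in
cyclic order, with consecutive angles between $36\dg$ and $144\dg$. So
the four vectors are in the same cyclic order, with consecutive angles
less than $180\dg$. Hence $z$ lies in the triangle $p'p''p^\pm$ for some
sign.

Call the vertices of this triangle $p_1,p_2,p_3$, and write
$z=\sum\mu_kp_k$ as a convex combination. Expanding about the
circumcenter gives the standard identity
$$\sum\mu_k|z-p_k|^2=r_\pm^2-|z-q^\pm|^2.$$
By (\ref{upper}), each $|z-p_k|$ is at least $d(z,A(p))$.
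\endproof

In \S4 we prove the matching lower bound.

\begin{lemma}[Comparison]
If $p\in\Sigma\cap T$, then $d(q^\pm,A(p))\ge r_\pm$ for both signs.
\end{lemma}

\begin{corollary}
\label{winner}
For $p\in\Sigma$ let $\Phi(p)=y(m^+)+y(m^-)$. Then ${\cal G}_p$ is
$\{q^+\}$ if $\Phi(p)>0$, is $\{q^-\}$ if $\Phi(p)<0$, and is
$\{q^+,q^-\}$ if $\Phi(p)=0$.
\end{corollary}

\startproof
By the symmetry of $\Sigma_0$ we may take $p\in\Sigma\cap T$. Then
$q^\pm\in T$. By the last two lemmas, $d(\,\cdot\,,A(p))$ attains its
maximum on $T$ exactly at those $q^\pm$ for which $r_\pm$ is largest.

The group $\Gamma_p$ fixes $q^\pm$. Indeed, if $p\in\partial\Sigma$ then
$q^\pm=p$, and otherwise a wall of $T$ can contain $p$ only by
containing its whole leaf. So, by the Selection Lemma, the maximizers on
$T$ make up all of ${\cal G}_p$. Finally,
$$r_+^2-r_-^2=4\big(y(m^+)-y(m^-)\big)\Phi(p),$$
and $y(m^+)>y(m^-)$ unless $q^+=q^-$.
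\endproof

\subsection{The Vertex Competition}

For $i=1,2$ define
$$C_i^\pm=\{p\in\Sigma:\ \pm\Phi(p)\ge0,\ \ \tau(m^\pm)=\tau_i(m^\pm)\}.$$
Corollary \ref{winner} and Lemma \ref{ismap} say that
$${\cal G}_p=\{f_i^\pm(p):\ p\in C_i^\pm\}\subset\Sigma.$$
Since $f_i^\pm$ selects the side $y=\pm y_i$, Theorem \ref{main} now
follows from the next lemma. We prove it in \S5, except for the
statements about cubics, which we prove in \S6.

\begin{lemma}[Competition]
The sets $C_i^\pm$ are cities that divide $\Sigma$ in the standard
pattern, and the external edge of $C_i^\pm$ is the side $y=\pm y_i$.
\end{lemma}

\section{The Comparison Lemma}

\subsection{The Chains and Their Glides}
\label{chains}

Let $D(F,F')$ be the distance between two faces in the adjacency graph.
The distance in $\R^3$ between their centers is a strictly increasing
function of $D(F,F')$.

\begin{lemma}
\label{monotone}
Let $F_0,\dots,F_n$ be the chain of a shortest path $\gamma$ between
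interior points of $\Pi$ and $A(\Pi)$. Then
$D(F_j,F_k)\le D(F_{j'},F_{k'})$ whenever $j'\le j\le k\le k'$.
\end{lemma}

\startproof
Let $M$ be the mirror containing the edge where $\gamma$ passes from
$F_j$ to $F_{j+1}$. The path meets $M$ at no other time, for otherwise
we could reflect the arc between two meetings and get a shortest path
with a corner. So for $k>j$ the face $F_k$ has points strictly on the
$F_{j+1}$-side of $M$. Any face is either bisected by $M$ or lies on one
side of it. Hence the center of $F_k$ lies on $M$ or on the
$F_{j+1}$-side, which means $D(F_{j+1},F_k)\le D(F_j,F_k)$. Applying
this to $\gamma$ and to its reverse proves the lemma.
\endproof

By Lemma \ref{monotone}, such a chain has no repeated face, and it
consists of $\Pi$, then some $U$'s, then some $V$'s, then $A(\Pi)$. If
it had three $U$'s, they would be mutually adjacent, since
$D(F_1,F_3)\le D(F_0,F_3)=1$. This is impossible. Likewise it has at
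most two $V$'s. So it is a basic chain, possibly with one extra face
just after $\Pi$ and possibly with one just before $A(\Pi)$. We call
these extra faces {\it detours\/}.

By symmetry, suppose the basic chain is (\ref{basic}). The initial
detour is $U_\theta$ or $U_{\theta+144}$, and the final one is
$V_{\theta+180}$ or $V_{\theta+36}$. We have
$$D(U_\theta,V_{\theta+36})=1<D(U_\theta,V_{\theta+108}),$$
$$D(U_{\theta+144},V_{\theta+180})=1<D(U_{\theta+72},V_{\theta+180}).$$
So if there are two detours, Lemma \ref{monotone} forces them to be
$(U_\theta,V_{\theta+180})$ or $(U_{\theta+144},V_{\theta+36})$. This
leaves $10(1+4+2)=70$ chains, as in [{\bf S2}]. We call them
{\it admissible\/}.

\begin{lemma}
\label{types}
Let $\delta=(S-s)/2=0.1816\ldots$ The glide of an admissible chain has
one of three types.
\begin{enumerate}
\item $H=h$, and $\Lambda$ is $\{\eta_\theta=0\}$ or
$\{\eta_\theta=2W\}$ for some $\theta$.
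\item $H<4.76$ and $H^2=h^2+4W^2-4\delta^2$, and every vertex of $\Pi$
is at distance at least $\delta$ from $\Lambda$.
\item $H<4.76$ and $H^2>h^2+4W^2$.
\end{enumerate}
\end{lemma}

\startproof
Basic chains have type 1. For the others, use the coordinate of
\S\ref{equators}. The detours $U_\theta$ and $U_{\theta+144}$ go around
the vertex $z_\epsilon$, with $\epsilon=+$ and $\epsilon=-$
respectively. Three pentagons at a vertex leave a gap of $36\dg$, and so
the detour rotates all the later pentagons about $z_\epsilon$ by
$\epsilon\,36\dg$. Put $\zeta=\cos18\dg+\epsilon\, i\sin18\dg$.

{\it One detour.\/} Replacing the glide by its inverse if necessary, we
may assume that the detour is initial. Then
$$g(z)=z_\epsilon+\zeta^2(\overline z+h-z_\epsilon).$$
The axis has direction $\zeta$, and
$$H={\rm Re}\big(\overline\zeta g(0)\big)
=h\cos18\dg+2W\sin18\dg=4.736\ldots$$
Since $g^{-1}(z_\epsilon)=g_\theta^{-1}(z_\epsilon)$, Equation
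(\ref{glide}) gives $H^2+4\dist(z_\epsilon,\Lambda)^2=h^2+4W^2$. Hence
$$2\dist(z_\epsilon,\Lambda)=h\sin18\dg-2W\cos18\dg
=\frac{3-\sqrt5}{2}\,S=2\delta.$$
The line $\Lambda$ makes an angle of $18\dg$ with $E_\theta$, so it is
parallel to an axis of symmetry of $\Pi$. The signed distances of the
vertices from that axis are $0,\pm s,\pm S$, and any two of these differ
by at least $2\delta$. One vertex is at distance exactly $\delta$ from
$\Lambda$, so none is closer. This is type 2.

{\it Two detours.\/} The half-turn $z\mapsto h-z$ comes from a symmetry
of $X$ that reverses the basic chain and exchanges the two detours. So
the final detour rotates the last pentagon about $h-z_\epsilon$ by
$-\epsilon\,36\dg$. The two rotations compose to a translation, and
$$g(z)=\overline z+h+(\zeta^2-1)(h-2z_\epsilon).$$
For $\epsilon=+$ we have $\zeta^2-1=i\zeta/\phi$ and
$h-2z_+=\sqrt5\,\phi\,\overline\zeta$. So $g(z)=\overline z+h+4iW$,
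which has type 1. For $\epsilon=-$ we get
$$H=h-(1-\cos36\dg)(h-2S)+2Ws=4.755\ldots$$
Since $h^2+4W^2<22.57<4.755^2$, this is type 3.
\endproof

\subsection{The Proof}

For interior points $p,q$ of $\Pi$, the distance $d(q,A(p))$ is at least
the minimum of $|q-g(p)|$ over the admissible glides. By continuity this
holds for all $p,q\in\Pi$.

Fix $p\in\Sigma\cap T$ and a sign. Write $q=q^\pm$ and $m=m^\pm$, and
let $t=\tau(m)=|q-p|$. Note that $m\in\Sigma\cap T$. In this section
$y,y_i,\tau_i,h_i$ are evaluated at $m$. By (\ref{glide}), we must show
for each admissible glide that
\begin{equation}
\label{goal}
4n^2+\big(H-\langle q-p,w\rangle\big)^2\ \ge\ h^2+4y^2,
\qquad n=\dist(m,\Lambda).
\end{equation}

\medskip\noindent{\bf Type 1.}
Since $\eta_\theta\le W$ on $\Pi$, the line $\eta_\theta=2W$ is at least
as far from $m$ as the parallel line $E_\theta$. So we may assume that
$\Lambda$ is an equator. If $\Lambda=E$, then (\ref{goal}) is an
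equality. If $\Lambda=E_i$, the left side is at least
$4y_i^2+(h-s_it)^2$, and (\ref{goal}) follows from (\ref{tau}) and
$t\le\tau_i$. If $\Lambda$ is $E_{180}$ or $E_{252}$, then the table
(\ref{table}) shows that $n\ge y_1$, and we have
$|\langle q-p,w\rangle|\le St=s_1t$. So the estimate for $E_1$ applies.

\medskip\noindent{\bf Types 2 and 3.}
Let $N=4(W^2-y^2)$. We first show that
\begin{equation}
\label{small}
17t\le N.
\end{equation}
By (\ref{tau}),
$$4(y_i^2-y^2)=s_i\tau_i(h+h_i)\ge9s_it.$$
On $\Sigma_0\cap T$ we have $y_1\le1/4$, and so
$N\ge8(y_1^2-y^2)\ge18St$. On $\Sigma_1$ we have the affine identity
$$(y_1-y)+\phi(y_2-y)=W-y,$$
as one checks at the points $v_1,1,v_3$. Multiply it by $W+y$ and use
$|y|\le y_i\le W$. This gives
$$N\ge4(y_1^2-y^2)+4\phi(y_2^2-y^2)\ge9(S+\phi s)t=18St.$$
Since $18S>17$, we get (\ref{small}) in both cases.

As $H<4.76$, it follows that the left side of (\ref{goal}) is at least
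$$4n^2+H^2-2Ht\ \ge\ 4n^2+H^2-0.56N.$$
For type 3 we have $H^2>h^2+4y^2+N$, and we are done. For type 2 we have
$H^2=h^2+4y^2+N-4\delta^2$, so it suffices to show that
\begin{equation}
\label{last}
4(\delta^2-n^2)\le0.44N.
\end{equation}
If $|y|\le0.48$, then $N>0.32$ and $4\delta^2<0.14$, so (\ref{last})
holds. Otherwise $m\in\Sigma_1$ and $y>0.48$. The top vertex of
$\Sigma_1$ is the vertex $1$ of $\Pi$, where $y=W$, and the sides there
make angles of $36\dg$ and $18\dg$ with the leaves. Hence
$$\delta-n\le|m-1|\le(W-y)/\cos36\dg.$$
Therefore
$$4(\delta^2-n^2)\le8\delta(\delta-n)\le1.8(W-y)
\le1.76(W+y)(W-y)=0.44N.$$
This proves (\ref{last}), and with it the Comparison Lemma.

\section{The Vertex Competition}

\subsection{The Interface}

On each leaf with $0<x<\ell$, the function $\Phi$ is strictly
increasing. It equals $2y$ at the ends, so it is negative at the bottom
and positive at the top. Thus $\beta=\{\Phi=0\}$ meets every leaf
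exactly once. Being compact, it is the graph of a continuous function of
$x$, and it joins $c_1$ to $c_2$.

At the point of $\beta$ with coordinate $x$, write
$m^\pm=(x,\pm\sigma(x))$. The function $\sigma$ is continuous, and is
positive for $0<x<\ell$. From $\pi^-(m^+)=\pi^+(m^-)$ we get
\begin{equation}
\label{sigma}
4\sigma=\tau(x,\sigma)+\tau(x,-\sigma).
\end{equation}
Since $\pi^\pm$ is increasing on leaves, the definition of $C_i^\pm$
becomes
\begin{equation}
\label{cities}
C_i^\pm=\pi^\mp\big(\{\pm y\ge\sigma(x)\}\cap\{\tau=\tau_i\}\big).
\end{equation}

\subsection{The Switching Curve}

Let $K=\{\tau_1=\tau_2\}\subset\Sigma$. By (\ref{partials}), $\tau_1$
increases and $\tau_2$ decreases strictly along each horizontal chord of
$\Sigma$. The first vanishes at the left end and the second at the right
end. So $K$ is a continuous graph $x=\chi(y)$ from the obtuse vertex to
the acute vertex. We have $\tau=\tau_1$ to the left of $K$ and
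$\tau=\tau_2$ to the right.

\begin{lemma}
\label{chi}
In $\Sigma_0$ the function $\chi$ is constant. In $\Sigma_1$ it is
strictly increasing.
\end{lemma}

\startproof
In $\Sigma_0$, symmetry gives $\chi=\ell/2$. In $\Sigma_1$ it suffices,
by the implicit function theorem, to show that
$\partial\tau_1/\partial y<\partial\tau_2/\partial y$ on $K$. Put
$\rho=h_2/h_1$. By (\ref{partials}), this inequality is equivalent to
$$\frac{\rho}{2\phi}\,y_1+(\phi-\rho)\,y<\frac{\phi^2}{2}\,y_2.$$
On $K$ we have $h_1\le h_2$, so $1\le\rho<1.04$. We also have
$4(y_i^2-y^2)=s_i\tau(h+h_i)$ there. Hence
$y_1^2-y^2\le\phi(y_2^2-y^2)$, and so
$y_1\le\sqrt\phi\,y_2$. Since $y\le y_2$ and $y_2>0$ on $K$, the left
side is at most
$$(0.42+0.62)\,y_2<1.3\,y_2<\phi^2y_2/2.$$
\endproof

\begin{lemma}
\label{once}
The curve $K$ meets each of the graphs $y=\pm\sigma(x)$ exactly once.
\end{lemma}

\startproof
Each graph separates the ends of $K$, so it meets $K$. Suppose the upper
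graph meets $K$ at two points $(x,\sigma)$ and $(x',\sigma')$, with
$0<\sigma<\sigma'$. By Lemma \ref{chi} we have $x\le x'$, and the four
points $(x,\pm\sigma)$, $(x',\pm\sigma')$ lie on $K$ or to its right. So
$\tau=\tau_2$ at all four. Using (\ref{sigma}), then (\ref{lip}), and
then the monotonicity of $\tau_2$ in $x$, we get the contradiction
\begin{align*}
4\sigma'&=\tau_2(x',\sigma')+\tau_2(x',-\sigma')\\
&<\tau_2(x',\sigma)+\tau_2(x',-\sigma)+4(\sigma'-\sigma)\\
&\le\tau_2(x,\sigma)+\tau_2(x,-\sigma)+4(\sigma'-\sigma)=4\sigma'.
\end{align*}
For the lower graph, two points $(x,-\sigma)$ and $(x',-\sigma')$ of $K$
with $\sigma<\sigma'$ have $x'\le x$. The four points now lie on $K$ or
to its left, and the same computation applies with $\tau_1$ in place of
$\tau_2$.
\endproof

\subsection{The Cities}

Let $x^\pm$ be the $x$-coordinate of the point where $K$ meets
$y=\pm\sigma(x)$. By Lemma \ref{chi}, we have $x^-=x^+$ in $\Sigma_0$
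and $x^-<x^+$ in $\Sigma_1$.

By Lemma \ref{once}, a single arc of $K$ cuts the region
$\{\pm y\ge\sigma(x)\}$ into two disks. In (\ref{cities}) we apply the
homeomorphism $\pi^\mp$, which preserves $x$, fixes $\partial\Sigma$,
and carries the graph of $\pm\sigma$ to $\beta$. So $C_1^+$ and $C_2^+$
are disks above $\beta$, separated by an arc from the acute vertex to
the point of $\beta$ over $x^+$. Likewise $C_1^-$ and $C_2^-$ are disks
below $\beta$, separated by an arc from the obtuse vertex to the point
of $\beta$ over $x^-$. The set $C_i^\pm$ meets $\partial\Sigma$ in the
side $y=\pm y_i$.

In $\Sigma_0$ the two arcs lie on the axis $x=\ell/2$. In $\Sigma_1$ the
disks $C_1^-$ and $C_2^+$ are disjoint, while $C_1^+$ and $C_2^-$ share
the part of $\beta$ over $[x^-,x^+]$. This proves items 1--3 of the
standard pattern.

\section{Formulas}

It remains to prove item 4. Let $k_i=\cot\theta_i$, so that
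$a_i=y-k_i\xi_i$, and put
$$B_i^\pm=\xi_i^2+y^2\pm2L_iy,\qquad \lambda_i^\pm=L_i\pm a_i.$$
From (\ref{ab}) we get
\begin{equation}
\label{B}
B_i^\pm=b_i^2-a_i^2\pm2y\lambda_i^\pm.
\end{equation}
So, by Lemma \ref{ismap}, for $p\in C_i^\pm$ we have
$\pm2y(m^\pm)=B_i^\pm(p)/\lambda_i^\pm(p)$. This quantity takes the same
value for any two cities containing $p$. Hence the edge between two
cities with data $(B,\lambda)$ and $(B',\lambda')$ lies in the curve
\begin{equation}
\label{cubic}
B\lambda'-B'\lambda=0.
\end{equation}
The pairs to consider are $(C_i^+,C_i^-)$ in either state, and
$(C_1^\pm,C_2^\pm)$ and $(C_1^+,C_2^-)$ in $\Sigma_1$.

\begin{lemma}
For each of these pairs, (\ref{cubic}) is an irreducible cubic.
\end{lemma}

\startproof
The terms of degree three are $x^2+y^2$ times the linear part of
$\lambda'-\lambda$, which is nonzero. If the cubic is reducible, it
contains a real line $J$, and $\lambda'-\lambda$ must equal some
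constant $e$ on $J$. On $J$ we then have
$$\lambda(B-B')+eB=0=\lambda'(B-B')+eB',$$
where $B-B'$ is a nonconstant affine function on the plane.

Suppose $e=0$. The functions $\lambda$ and $\lambda'$ have different
zero lines, so $J$ is the line $B=B'$. This line contains $(\ell/2,0)$,
where $\lambda_i^\pm=L_i\mp k_i\ell/2$. But $k_i\ne0$, and in $\Sigma_1$
we have $L_2-L_1=3/2>(k_1+k_2)\ell/2$. So $\lambda\ne\lambda'$ at this
point, a contradiction.

Suppose $e\ne0$. Since $B$ has degree two on $J$, the function $\lambda$
is nonconstant on $J$, and there is a point $Z\in J$ with $\lambda=B=0$.
Likewise there is a point $Z'\in J$ with $\lambda'=B'=0$. By (\ref{B}),
the equations $\lambda_i^\pm=B_i^\pm=0$ imply $|b_i|=L_i$, that is,
$|\xi_i|=h/2$.

For the pair $(C_1^\pm,C_2^\pm)$ the line $J$ is vertical. So
$|\xi_1|=|\xi_2|=h/2$ on $J$, which contradicts $\xi_1+\xi_2=\ell$. For
a pair $(C_i^+,C_j^-)$, consider
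$$\lambda+\lambda'=L_i+L_j-k_i\xi_i+k_j\xi_j.$$
This equals $e$ at $Z$ and $-e$ at $Z'$. Yet it is positive at both
points. For $i=j$ this is clear. For $i\ne j$ it holds because
$L_1+L_2>6.3$, $k_1+k_2<1.8$, and $|\xi_1|,|\xi_2|\le h/2+\ell<2.9$.
\endproof

This completes the proof of the Competition Lemma, and hence of Theorem
\ref{main}.

\medskip\noindent{\bf Remark:}
Here is a dictionary with [{\bf S2}], where the rhombi are specified by
pictures. The hexagon vertices $p_1,p_6$, $p_3,p_8$ and $p_4,p_9$ of
that paper are our points $g_\theta^{\pm1}(p)$ for $\theta=36$, $324$
and $108$. So the circumcenter maps that describe $G$ there are our maps
$f_i^\pm$. In $\Sigma_1$, the cities $C_{836},C_{834},C_{831},C_{839}$
are $C_1^+,C_2^+,C_1^-,C_2^-$. As a check, (\ref{cubic}) puts the point
where the four cities of $\Sigma_0$ meet at distance $0.25016\ldots$
from the origin, which is the value found in [{\bf S2}].

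\section{References}

\noindent
[{\bf R1}] J. Rouyer, {\it Antipodes sur le t\'etra\`edre r\'egulier\/},
J. Geom. {\bf 77} (2003), 152--170.

\medskip\noindent
[{\bf R2}] J. Rouyer, {\it On antipodes on a convex polyhedron\/},
Adv. Geom. {\bf 5} (2005), 497--507.

\medskip\noindent
[{\bf S1}] R. E. Schwartz, {\it The Farthest Point Map on the Regular
Octahedron\/}, arXiv:2004.11852 (2020).

\medskip\noindent
[{\bf S2}] R. E. Schwartz, {\it The Farthest Point Map on the Regular
Dodecahedron\/}, arXiv:2104.02567 (2021).

\medskip\noindent
[{\bf W}] Z. Wang, {\it Farthest Point Map on a Centrally Symmetric
Convex Polyhedron\/}, Geom. Dedicata {\bf 204} (2020), 73--97.

\medskip\noindent
[{\bf Z}] T. Zamfirescu, {\it Extreme points of the distance function on
a convex surface\/}, Trans. Amer. Math. Soc. {\bf 350} (1998),
1395--1406.

\end{document}
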